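\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}

\title{Isolated points on $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $N$ for which $X_0(N)$ has an isolated CM point, and all $N$ for which it has a non-cuspidal isolated point of any kind. In particular, every $X_0(N)$ of genus at least $2$ has a non-cuspidal isolated point. This extends the classification of Derickx and Najman from sporadic points to isolated points. We also prove that $X_0(N)$ has a non-CM sporadic point for a set of levels of positive density.
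\end{abstract}

\maketitle

\section{Introduction}

Let $X/\Q$ be a smooth, projective, geometrically integral curve with a rational point, let $J$ be its Jacobian, and let $W_d\subseteq\Pic^d X$ be the locus of effective classes. Following \cite{BELOV,Terao}, an effective divisor $D$ of degree $d$, defined over $\Q$, is \textit{isolated} if $h^0(D)=1$ and there is no abelian subvariety $A\subseteq J$ of positive rank over $\Q$ with $[D]+A\subseteq W_d$. A closed point $x$ is \textit{isolated} if it is isolated as a divisor. It is \textit{sporadic} if only finitely many closed points have degree at most $\deg x$. By \cite[Theorem 4.2]{BELOV}, sporadic points are isolated, $X$ has finitely many isolated points, and each of its other points moves in an infinite family of points of the same degree.

A non-cuspidal point of $X_0(N)$ is a cyclic isogeny of degree $N$, up to isomorphism over $\Qbar$. So the isolated points of $X_0(N)$ are the isogenies that no parametrized family accounts for. Sporadic points detect these only in degrees too small for any family to exist.

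The rational points of $X_0(N)$ were found by Mazur and Kenku \cite{Mazur,Kenku}. Clark, Genao, Pollack and Saia \cite{CGPS} decided, for all but $106$ levels, whether $X_0(N)$ has a sporadic CM point. Derickx and Najman \cite{DN} settled those levels, and also determined all $N$ for which there is a non-cuspidal sporadic point. Isolated points on $X_0(N)$ have been studied with the $j$-invariant restricted \cite{BE,Lee,Terao}, or with the degree restricted. In particular, the tables of Bruin and Najman \cite{BN} and of Box, Gajovi\'c and Goodman \cite{BGG} already contain isolated points of degree at most $4$ for a number of the small levels treated below.

In this paper we put no restriction on the degree or on the $j$-invariant. Our first result concerns CM points.

\begin{theorem}\label{thm:CM}
The curve $X_0(N)$ has an isolated CM point if and only if
\begin{align*}
N\notin I_{CM}\coloneqq\{&1\text{--}10,12,13,15\text{--}18,20,21,23\text{--}25,29,31,32,\\
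&36,37,41,47\text{--}49,53,61,71,72,89,101\}.
\end{align*}
\end{theorem}

Thirteen of the curves with $N\in I_{CM}$ have genus at least $2$. All thirteen turn out to have isolated points without CM, which gives our second result.

\begin{theorem}\label{thm:main}
Every $X_0(N)$ of genus at least $2$ has a non-cuspidal isolated point. More precisely, $X_0(N)$ has a non-cuspidal isolated point if and only if
$$N\notin\{1\text{--}10,12,13,16,18,20,24,25,32,36,49\}.$$
\end{theorem}

Together with \cite{DN}, the two theorems sort all levels into the five classes of Table~\ref{tab:all}. Exactly $34$ of the curves have non-cuspidal isolated points but no non-cuspidal sporadic points.

\begin{table}[ht]
\centering
\begin{tabular}{p{0.42\linewidth}|p{0.5\linewidth}}
Non-cuspidal isolated points & $N$\\ \hline
none & 1--10, 12, 13, 16, 18, 20, 24, 25, 32, 36, 49\\ \hline
exist; none is CM, none is sporadic & 23, 29, 31, 41, 47, 48, 53, 61, 71, 72, 89, 101\\ \hline
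some are sporadic, none is CM & 15, 17, 21, 37\\ \hline
some are CM, none is sporadic & 22, 26, 28, 30, 33, 35, 39, 40, 46, 50, 59, 60, 65, 70, 79, 80, 83, 87, 94, 96, 131, 144\\ \hline
some are both CM and sporadic & all other $N$
\end{tabular}
\caption{Isolated and sporadic points on $X_0(N)$.}\label{tab:all}
\end{table}

One would also like to know, for every $N\notin I_{CM}$, whether there is an isolated point \textit{without} CM. We do not settle this. We do show that such points, and even sporadic ones, are not confined to finitely many levels.

\begin{theorem}\label{thm:311}
If $311\mid N$ and $30\nmid N$, then $X_0(N)$ has a non-cuspidal non-CM sporadic point. Moreover, a single non-CM $\Qbar$-isogeny class contains infinitely many $j$-invariants of sporadic points on the curves $X_0(N)$.
\end{theorem}

The last assertion answers the analogue for $X_0(N)$ of a question that Bourdon and Najman ask for $X_1(N)$ \cite[Question 2]{BoN}.

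Theorem~\ref{thm:CM} is proved in Section~\ref{sec:CM}. The points to be considered lie in degrees where the curve has infinitely many points, so bounds on the gonality cannot isolate them. Instead we place each point in a suitable position with respect to a double cover and compute its linear system on the quotient. The other two theorems are proved in Section~\ref{sec:nonCM}. When $J_0(N)(\Q)$ is finite, we mostly argue that cuspidal divisors cannot fill out the rational divisor classes. When it is infinite, we use the zeros of the cusp form that vanishes to the highest order at $\infty$. We rely on the results recalled in Section~\ref{sec:previous}, but no new machine computation is needed.

\section{Previous work}\label{sec:previous}

Our starting point is the following.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{DN}}]\label{thm:DN}
The curve $X_0(N)$ has a sporadic CM point if and only if $N$ is not in
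\begin{align*}
S_{CM}\coloneqq\{&1\text{--}10,12,13,15\text{--}18,20\text{--}26,28\text{--}33,35\text{--}37,39\text{--}41,46\text{--}50,\\
&53,59\text{--}61,65,70\text{--}72,79,80,83,87,89,94,96,101,131,144\}.
\end{align*}
For $N\in S_{CM}$, it has a non-cuspidal sporadic point if and only if $N\in\{15,17,21,37\}$.
\end{theorem}

As explained in \cite{DN}, for finitely many $N\notin S_{CM}$ this rests on the description of the automorphism group of $X_0(N)$ in the literature. Our theorems inherit that dependence, but the arguments below make no further use of it.

So only $N\in S_{CM}$ has to be considered. By Riemann--Roch, an isolated point has degree at most the genus $g$, and at most $g-1$ if $J(\Q)$ is infinite. Thus there is none in genus $0$. In genus $1$ the group $X_0(N)(\Q)$ is finite, and the isolated points are the rational points. By \cite{Mazur,Kenku}, the non-cuspidal rational points for $N=15,17,21$ exist and have no CM, and there are none for $N=20,24,32,36,49$. This proves Theorems~\ref{thm:CM} and~\ref{thm:main} in genus at most $1$.

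The other $35$ elements of $S_{CM}$ form three sets:
\begin{align*}
H&\coloneqq\{22,23,26,28,29,30,31,33,35,39,40,41,46,47,48,50,59,71\},\\
T&\coloneqq\{60,70,72,80,87,94,96,144\},\\
B&\coloneqq\{37,53,61,65,79,83,89,101,131\}.
\end{align*}
We use the following facts about them.

\begin{enumerate}
\item[(F1)] $J_0(N)(\Q)$ is finite for $N\in H\cup T$; see \cite{BN} and \cite[Theorem 3.1]{Deg3}. For these levels, $D$ is therefore isolated if and only if $h^0(D)=1$.
\item[(F2)] For $N\in H$ the curve is hyperelliptic, and $X_0^+(N)\simeq\PP^1$ if $N\in H$ is prime \cite{Ogg74}. The curves $X_0(40)$ and $X_0(48)$ have the models $y^2=t^8+8t^6-2t^4+8t^2+1$ and $y^2=t^8+14t^4+1$; see \cite{BN}.
\item[(F3)] For $N\in B$, the quotient $X_0^+(N)$ is an elliptic curve, and both it and $J_0(N)$ have rank $1$ \cite{Box,NV}. For $p=53,61,79,89,101$ the group $X_0^+(p)(\Q)$ is torsion-free, and $\#X_0^+(61)(\F_2)=4$ \cite{Cremona}.
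\item[(F4)] Every quartic point of $X_0(65)$ that is not the inverse image of a quadratic point of $X_0^+(65)$ is isolated \cite[Theorem 1.1]{BGG}.
\item[(F5)] $J_0(72)(\Q)$ contains $\Z/2\Z\times\Z/4\Z\times(\Z/12\Z)^2$, a group of order $1152$; see \cite{OS} and \cite[Section 5]{DN}.
\item[(F6)] For $p$ prime, the order of $[0-\infty]\in J_0(p)(\Q)$ is the numerator of $(p-1)/12$ \cite{Ogg73}, and $\infty$ is not a Weierstrass point of $X_0(p)$ \cite{Ogg78}.
\end{enumerate}

\section{Tools}

All divisors are defined over $\Q$. It is immediate from the definition that every closed point in the support of an isolated divisor is isolated.

\subsection{Double covers}
Let $\pi\colon X\to Y$ be a ramified double cover over $\Q$, with involution $w$ and ramification divisor $R$. Write $\pi_*\OO_X=\OO_Y\oplus\OO_Y(-L)$, the second summand being the anti-invariant part. We write $L=L_w$ when $w$ has to be specified. Recall that $\pi^*$ is injective on Picard groups and that
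$$\pi^*L\sim R,\qquad 2L\sim\pi_*R,\qquad \deg L=\tfrac12\deg R=g(X)-2g(Y)+1.$$

\begin{lemma}\label{lem:double}
Let $D$ and $D'$ be effective divisors on $X$ and $Y$, respectively.
\begin{enumerate}
\item[(a)] $h^0(\pi^*D')=h^0(D')+h^0(D'-L)$.
\item[(b)] If $D\leq R$, then $h^0(D)=1+h^0(\pi_*D-L)$.
\item[(c)] If $\deg D<\deg L$, then every function in $H^0(D)$ is $w$-invariant. In particular, $h^0(x)=1$ for a closed point $x$ with $\deg x<\deg L$ and $w(x)\neq x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the projection formula; its two terms count invariant and anti-invariant functions. At a point of $R$, invariant functions have even order and anti-invariant functions have odd order. So if $D\le R$, the invariant functions in $H^0(D)$ are constant, and the anti-invariant ones are the same as those in $H^0(2D)=H^0(\pi^*\pi_*D)$. This gives (b). For (c), let $u\in H^0(D)$. Then $u-u\circ w$ is an anti-invariant element of $H^0(\pi^*\pi_*D)$, so it vanishes because $h^0(\pi_*D-L)=0$.
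\end{proof}

The next lemma is a characteristic $0$ form of the condition on differentials used in symmetric Chabauty \cite{Siksek,BGG}.

\begin{lemma}\label{lem:tangent}
Suppose that $Y$ is an elliptic curve and that $Y(\Q)$ and $J(\Q)$ both have rank $1$. Let $D$ be effective with $h^0(D)=1$. If there is a regular differential $\omega$ with $\operatorname{div}\omega\geq D$ and $w^*\omega\neq-\omega$, then $D$ is isolated. This holds in particular if $D\leq R$.
\end{lemma}
\begin{proof}
The quotient $J/\pi^*Y$ has rank $0$, so every abelian subvariety of positive rank contains $\pi^*Y$. It is thus enough to exclude $[D]+\pi^*Y\subseteq W_d$, where $d=\deg D$. Since $h^0(D)=1$, the variety $W_d$ is smooth at $[D]$, and its tangent space is the annihilator of $H^0(K_X-D)$ in $H^1(\OO_X)$. The inclusion would force $\omega$ to annihilate $\pi^*H^1(\OO_Y)$. By duality $\omega$ would have trace $0$, that is, $w^*\omega=-\omega$. If $D\le R$, take for $\omega$ the pullback of a nonzero regular differential on $Y$.
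\end{proof}

\subsection{Degrees of CM points}
We use the description of CM points by isogeny volcanoes; see \cite{Clark} for a thorough treatment. A point $P$ of $X_0(N)$ with CM by $K\subset\C$ is a pair of lattices $\Lambda\subset\Lambda'$ in $K$ with cyclic quotient of order $N$, taken up to $K^\times$. Let $f_1,f_2$ be the conductors of the orders of $\Lambda,\Lambda'$. We call $(f_1^2\Delta_K,f_2^2\Delta_K)$ the \textit{type} of $P$. It is preserved by Galois conjugation and reversed by $w_N$. Put $f=\operatorname{lcm}(f_1,f_2)$ and $\Delta=f^2\Delta_K$. For $f>1$,
$$h(\Delta)=\frac{h(\Delta_K)\,f}{[\OO_K^\times:\{\pm1\}]}\prod_{\ell\mid f}\Bigl(1-\Bigl(\frac{\Delta_K}{\ell}\Bigr)\frac1\ell\Bigr).$$

For each prime $\ell$, the pair defines a path of length $n=v_\ell(N)$, without backtracking, in the tree of lattices in $K\otimes\Q_\ell$ up to $\Q_\ell^\times$. The paths at the various $\ell\mid N$ can be prescribed independently. The \textit{depth} of a vertex is the valuation of the conductor of its order. The vertices of depth $0$ form a line, an edge or a single vertex, according as $\ell$ is split, ramified or inert, and the depth of any vertex is its distance to this set. Hence, with $k=v_\ell(f)$,
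\begin{equation}\label{eq:length}
\begin{aligned}
n&\leq 2k+1&&\text{if $\ell$ is ramified},\\
n&\leq 2k&&\text{if $\ell$ is inert, or is split and the path uses no edge of the line.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:degree}
The field $K(P)$ is the ring class field of conductor $f$, so $\deg P$ is $h(\Delta)$ or $2h(\Delta)$. We have $K\subseteq\Q(P)$, and so $\deg P=2h(\Delta)$, in each of the following cases:
\begin{enumerate}
\item[(i)] some $\ell$ splits, and the path at $\ell$ uses an edge of the line;
\item[(ii)] $2$ is inert, and the vertex of depth $0$ is interior to the path at $2$;
\item[(iii)] $K=\Q(i)$, and the path at $2$ has depths $1,0,0,1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the main theorem of complex multiplication, the absolute Galois group of $K$ acts on pairs of lattices through multiplication by finite ideles. The stabilizer of $P$ is $K^\times\widehat\OO^\times$, where $\OO$ is the order of conductor $f$. This proves the first claim.

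Complex conjugation sends $(\Lambda,\Lambda')$ to $(\overline\Lambda,\overline{\Lambda'})$. If $K\not\subseteq\Q(P)$, it follows that for every $\ell$ some map $\sigma\colon z\mapsto a\bar z$, with $a\in(K\otimes\Q_\ell)^\times$, fixes each vertex of the path. In case (i) this is impossible, because $\sigma$ reverses the line. In the other two cases we may scale $a$ to be a unit. In case (ii), $\sigma$ acts on $\OO_K/2=\F_4$ by $z\mapsto az^2$, so it fixes only one neighbour of the vertex of depth $0$. In case (iii), the vertices of depth $1$ are the two pairs
$$\{M,\ iM\},\qquad\{(1+i)M,\ (1-i)M\},\qquad\text{where } M=\Z_2+2\Z_2[i],$$
and the path has one end in each pair. If $a\equiv1\pmod 2$, then $\sigma$ swaps the second pair. Otherwise $a\equiv i\pmod 2$, and $\sigma$ swaps the first.
\end{proof}

Let $\n$ be an invertible ideal of an order $\OO$ with $\OO/\n\simeq\Z/N\Z$. The points $(E,E[\n])$ and $(E,E[\bar\n])$ with $\End E=\OO$ form a single closed point, which we call a \textit{Heegner point}. It is stable under $w_N$, which sends $(E,E[\n])$ to $(E',E'[\bar\n])$ with $E'=E/E[\n]$.

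\subsection{Involutions of $X_0(N)$}\label{sec:inv}
Write $N=mn$ with $\gcd(m,n)=1$ and $m>4$. By \cite[Section 2]{Ogg74}, $w_m$ fixes no cusp, and its fixed points are the pairs $(E,E[\sqrt{-m}]+C)$ such that $C$ is cyclic of order $n$ and stable under $\sqrt{-m}$, and $\End E$ has discriminant $-4m$ or $-m$. The latter discriminant occurs only if $m\equiv3\pmod4$. Let $R_m$ and $R_m'$ be the divisors formed by these two kinds of points. Since $E[n]$ is free of rank $1$ over $\End E/n$, we have
\begin{equation}\label{eq:fix}
\deg R_m=h(-4m)\cdot\#\{a\in\Z/n\Z: a^2=-m\}.
\end{equation}
For $m\equiv 3\pmod 4$ and $n$ odd, $\deg R'_m$ is given by the same formula with $h(-m)$ in place of $h(-4m)$. For $n=2$ it equals $3h(-m)$, as $\sqrt{-m}$ then acts trivially on $E[2]$. For $n=4$ and $m\equiv7\pmod 8$ it equals $4h(-m)$, as $\sqrt{-m}$ then acts on $E[4]$ as $\operatorname{diag}(1,-1)$.

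If $8\mid N$, we also use the involutions $s,s'$ of the two degeneracy maps $X_0(N)\to X_0(N/2)$. They are defined over $\Q$. They change the first, respectively the last, vertex of the path at $2$, and leave the other paths alone. So they commute, $X_0(N)/\langle s,s'\rangle\simeq X_0(N/4)$, and $w_msw_m=s'\neq s$ whenever $m$ is even.

Stabilizers of points are cyclic, so distinct involutions have disjoint sets of fixed points. For a Klein four-group $V$ acting on $X$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
2g(X)-2=4\bigl(2g(X/V)-2\bigr)+\sum_{1\neq v\in V}\#\operatorname{Fix}(v).
\end{equation}

\subsection{Bielliptic prime levels}
Let $p\in B$ be prime, let $g$ be the genus of $X_0(p)$, and let $\pi\colon X_0(p)\to Y=X_0^+(p)$. Take the cusp $O$ of $Y$ as the origin. Since $\deg L=g-1$, the class $\lambda\coloneqq[L-(g-1)O]$ is a point of $Y(\Q)$.

\begin{lemma}\label{lem:lambda}
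For $p=53,61,79,89,101$ we have $\lambda\neq0$.
\end{lemma}
\begin{proof}
If $X_0(p)$ has elliptic points of order $e\in\{2,3\}$, then there are two of them and $w_p$ swaps them. They form the divisor $\pi^*Q_e$ for a non-cuspidal point $Q_e\in Y(\Q)$. If there are none, omit $Q_e$ from what follows. The $12$-fold differential $\eta(z)^{24}\eta(pz)^{24}(dz)^{12}$ has divisor
$$\pi^*\bigl((p-11)O-6Q_2-8Q_3\bigr).$$
As $K_X\sim R\sim\pi^*L$ and $\pi^*$ is injective, we get $12\lambda+6Q_2+8Q_3=0$ in $Y(\Q)$.

Suppose $\lambda=0$. For $p\neq61$ exactly one of $Q_2,Q_3$ is present. It is then a nonzero torsion point, contrary to (F3). For $p=61$ both are present, and $3Q_2=-4Q_3$ by (F3). Since $\#Y(\F_2)=4$, the point $Q_2$ reduces to the cusp modulo $2$. This is impossible, because the points above $Q_2$ have the integral $j$-invariant $1728$.
\end{proof}

\section{Isolated CM points}\label{sec:CM}

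We construct isolated CM points for the $22$ levels in $S_{CM}\setminus I_{CM}$, and then show that there are none for the $13$ levels in $I_{CM}$ of genus at least $2$. In view of Section~\ref{sec:previous}, this proves Theorem~\ref{thm:CM}.

\subsection{Fixed points of involutions}

\begin{proposition}\label{prop:fixed}
For $N\in\{28,30,33,35,46,59,60,79,83,94,131\}$, the curve $X_0(N)$ has an isolated CM point.
\end{proposition}
\begin{proof}
The formulas of Section~\ref{sec:inv} give the following values.
$$\begin{array}{c|ccccccccccc}
N&28&30&33&35&46&59&60&79&83&94&131\\
m&7&15&11&35&23&59&15&79&83&47&131\\ \hline
\deg R_m&2&2&6&6&3&9&4&5&9&5&15\\
\deg R'_m&4&6&2&2&9&3&8&5&3&15&5
\end{array}$$
For $N\neq79$, let $D$ be the smaller of $R_m$ and $R'_m$. Then $\deg D<\deg L_{w_m}$, so $h^0(D)=1$ by Lemma~\ref{lem:double}(b). Hence $D$ is isolated, by Lemma~\ref{lem:tangent} for $N=83,131$ and by (F1) otherwise.

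Let $N=79$, and let $b,b'\in Y(\Q)$ be the classes of $\pi_*R_{79}-5O$ and $\pi_*R_{79}'-5O$. Then $b+b'=2\lambda$. The prime $2$ splits in $\Q(\sqrt{-79})$, so a curve with CM by the maximal order has two horizontal $2$-isogenies and one descending one. This gives $T_2R'_{79}=2R'_{79}+R_{79}$. Also $T_2O=3O$, and $T_2$ acts on $Y$ as an integer $a_2$ with $|a_2|\le2$. Thus $a_2b'=2b'+b$.

If $b'=\lambda$, then $b=\lambda$ and $(a_2-3)\lambda=0$, which contradicts (F3) and Lemma~\ref{lem:lambda}. So $\pi_*R'_{79}\not\sim L$, and $h^0(R'_{79})=1$ by Lemma~\ref{lem:double}(b). By Lemma~\ref{lem:tangent}, $R'_{79}$ is isolated.
\end{proof}

\subsection{Points moved by an involution}

\begin{proposition}\label{prop:moved}
For $N\in\{22,26,39,40,50,65,87\}$, the curve $X_0(N)$ has an isolated CM point. The curve $X_0(40)$ has two isolated quadratic CM points.
\end{proposition}
\begin{proof}
For the levels in the table below, choose a CM point $x$ as follows. Its path at $\ell_1$ is an edge from depth $0$ to depth $1$. Its path at $\ell_2$, which splits in $K$, runs along the line. The degrees come from Lemma~\ref{lem:degree}(i) and Section~\ref{sec:inv}.
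$$\begin{array}{c|c|c|c|c}
N&\text{type of }x&(\ell_1,\ell_2)&\deg x&\deg L_{w_N}\\ \hline
26&(-3,-12)&(2,13)&2&3\\
39&(-3,-27)&(3,13)&2&4\\
50&(-4,-16)&(2,5)&2&3\\
87&(-4,-36)&(3,29)&4&6\\
65&(-4,-100)&(5,13)&4&4
\end{array}$$
Since $w_N$ reverses the type, $w_N(x)\neq x$. In the first four rows, $x$ is isolated by Lemma~\ref{lem:double}(c) and (F1). For $N=65$ it is isolated by (F4).

For $N=22$, let $K=\Q(\sqrt{-7})$, in which $2=\p\bar\p$ and $11=\q\bar\q$. Let $E$ be the curve with $\End E=\OO_K$. The Heegner point $x$ consists of $(E,E[\p\q])$ and $(E,E[\bar\p\bar\q])$, while $w_{11}(x)$ contains $(E,E[\p\bar\q])$. Thus $w_{11}(x)\neq x$. As $\deg L_{w_{11}}=3$, Lemma~\ref{lem:double}(c) applies again.

For $N=40$, let $E$ be the curve with $\End E=\Z[2i]$. Starting from $E$, there are two paths at $2$ with depths $1,0,0,1$ and two paths at $5$ along the line. This gives four points with field of definition $\Q(i)$, hence two closed points. A quadratic point with $h^0\geq2$ is a fibre of the hyperelliptic map $t$. The polynomial $t^8+8t^6-2t^4+8t^2+1$ of (F2) is positive for real $t$, so such a point has a real field of definition. Both of our points are therefore isolated.
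\end{proof}

\subsection{Pullbacks from a quotient}

\begin{proposition}\label{prop:pullback}
For $N\in\{70,80,96,144\}$, the curve $X=X_0(N)$ has an isolated CM point.
\end{proposition}
\begin{proof}
By (F1), it suffices to find a nonzero effective divisor that is supported on CM points and has $h^0=1$.

\smallskip
\noindent\textsc{The case $N=70$.} Here $g=9$, and $w_{35}$ has $6+6$ fixed points. So $\deg L_{w_{35}}=6$, and $Y=X/w_{35}$ has genus $2$. By \eqref{eq:fix}, $\deg R_{10}=4$ and $\deg R_{14}=8$. The involution $w_{35}$ acts freely on each of these sets. Their images are $2+4$ fixed points of the involution that $w_{10}$ induces on $Y$, which is therefore the hyperelliptic involution. Thus $R_{10}=\pi^*D'$, where $D'$ is a sum of two distinct Weierstrass points. Lemma~\ref{lem:double}(a) gives $h^0(R_{10})=h^0(D')=1$.

\smallskip
\noindent\textsc{The case $N=80$.} The double cover $\pi\colon X\to X_0(40)$ has $\deg L=7-6+1=2$. The two quadratic points of Proposition~\ref{prop:moved} are distinct and have $h^0=1$, so they are not linearly equivalent. One of them, say $y$, is then not equivalent to $L$. By Lemma~\ref{lem:double}(a), $h^0(\pi^*y)=1$.

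\smallskip
\noindent\textsc{The case $N=96$.} Here $g=9$, and $w_{96}$ and $w_{32}$ have $8$ fixed points each by \eqref{eq:fix}. The involution $w_3$ has none. Indeed, it moves every cusp, and a non-cuspidal fixed point would give an endomorphism with minimal polynomial $t^2+3$ or $t^2\pm3t+3$ that stabilizes a cyclic group of order $32$. These polynomials have no root modulo $32$. By \eqref{eq:RH}, the curves in the tower
$$X\to X/w_{96}\to X/\langle w_3,w_{32}\rangle$$
have genera $9,3,1$. So the two double covers have $\deg L=4$ and $\deg L=2$.

In $\Q(\sqrt{-15})$ the prime $2$ splits and $3$ ramifies, so the maximal order gives a Heegner point $x$ of degree $4$. It is stable under $w_3$ and $w_{96}$, and it contains none of the fixed points above. Hence $x$ is the pullback of a rational point of the curve of genus $1$. Applying Lemma~\ref{lem:double}(a) twice gives $h^0(x)=1$.

\smallskip
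\noindent\textsc{The case $N=144$.} Here $g=13$, and $w=w_{144}$ has $h(-576)=8$ fixed points. So $\deg L_w=4$, and $Y=X/w$ has genus $5$. Both $2$ and $3$ split in $\Q(\sqrt{-23})$, so the maximal order gives a Heegner point $x$ of degree $6$ on which $w$ acts freely. Thus $x=\pi^*y$ for a closed point $y$ of degree $3$, and $h^0(x)=h^0(y)$ by Lemma~\ref{lem:double}(a).

We claim that $Y$ is bielliptic. The curves $X_0(72)$ and $X_0(36)$ have genus $5$ and $1$. So $s$ and $s'$ have $8$ fixed points each, and by \eqref{eq:RH} so does $v=ss'$. The involution $v$ commutes with $w$, and $wv=s'ws'$ is conjugate to $w$. Thus all three involutions in $\langle w,v\rangle$ have $8$ fixed points, and $X/\langle w,v\rangle$ has genus $1$ by \eqref{eq:RH}. This proves the claim.

The cover $Y\to X/\langle w,v\rangle$ has $\deg L=4$. By Lemma~\ref{lem:double}(c), every function in $H^0(y)$ is invariant, and so has even degree. A nonconstant one would have degree $3$. Therefore $h^0(y)=1$.
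\end{proof}

\subsection{Levels without isolated CM points}

\begin{proposition}\label{prop:primes}
For $p\in\{23,29,31,37,41,47,53,61,71,89,101\}$, the curve $X_0(p)$ has no isolated CM point.
\end{proposition}
\begin{proof}
Let $x$ be such a point, so that $\deg x\leq g\leq(p+1)/12$. If $p\mid f$, then $\deg x\geq h(\Delta)\geq(p-1)/3$, which is too large. So $p\nmid f$, and $x$ is a Heegner point. In particular, $w_p(x)=x$.

Suppose that $w_p$ acts freely on $x$. Then $x$ is a pullback from $X_0^+(p)$. If this curve is $\PP^1$, then $h^0(x)\geq2$. Otherwise it is an elliptic curve $Y$ of rank $1$, and $[x]+\pi^*Y\subseteq W_{\deg x}$. In neither case is $x$ isolated.

So $x\leq R_p+R'_p$, and $\deg x\geq h$, where $h=h(-4p)$ if $p\equiv1\pmod 4$ and $h=h(-p)=h(-4p)$ if $p\equiv7\pmod 8$. These cases cover our list, and the values are as follows.
$$\begin{array}{c|ccccccccccc}
p&23&29&31&37&41&47&53&61&71&89&101\\ \hline
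g&2&2&2&2&3&4&4&4&6&7&8\\
h&3&6&3&2&8&5&6&6&7&12&14
\end{array}$$
We have $h>g$ except for $p=37$. There $h=g$, but $J_0(37)(\Q)$ is infinite, so isolated points have degree at most $g-1$.
\end{proof}

\begin{proposition}\label{prop:4872}
The curves $X_0(48)$ and $X_0(72)$ have no isolated CM points.
\end{proposition}
\begin{proof}
The genera are $3$ and $5$. We first find all CM points $x$ with $\deg x\leq g$, using \eqref{eq:length} and Lemma~\ref{lem:degree}. Note that $3\mid f$ if $3$ is inert in $K$. For $N=72$, we have $3\mid f$ unless $3$ splits and the path at $3$ uses an edge of the line.

\smallskip
\noindent\textsc{The prime $2$ splits.} Either the path at $2$ uses an edge of the line, or $4\mid f$. In both cases $\deg x\geq2h(f_0^2\Delta_K)$, where $f_0$ is the odd part of $f$. So the order of discriminant $f_0^2\Delta_K$ has class number at most $2$. The square of a prime above $2$ is then generated by an element of norm $4$ outside $\Z$, which forces $f_0^2\Delta_K\in\{-7,-15\}$. Thus $3\nmid f$ and $3$ does not split, which excludes $N=72$. For $N=48$ the class number must be $1$, so $\Delta_K=-7$. But $3$ is inert in this field, a contradiction.

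\smallskip
\noindent\textsc{The prime $2$ is inert.} Now $4\mid f$, so $h(\Delta)\geq6$ unless $\Delta_K=-3$. In that field, $N=72$ forces $12\mid f$ and $h(\Delta)\geq6$. For $N=48$ we must have $f=4$ and $h(\Delta)=2$. The path at $2$ then has depths $2,1,0,1,2$, so $\deg x=4$ by Lemma~\ref{lem:degree}(ii). This is again too large.

\smallskip
\noindent\textsc{The prime $2$ ramifies.} For $N=48$ we have $4\mid f$. So $h(\Delta)\geq4$ if $\Delta_K\neq-4$. If $\Delta_K=-4$, then $3$ is inert, $12\mid f$ and $h(\Delta)\geq8$. This finishes the proof for $N=48$.

Let $N=72$, so that $2\mid f$. If $3$ does not split, then $6\mid f$, and $h(\Delta)\leq5$ only for $\Delta=-144$. The path at $2$ then has depths $1,0,0,1$, so $\deg x=8$ by Lemma~\ref{lem:degree}(iii). Hence $3$ splits. As in the first case, we obtain $\deg x\geq2h(f_0^2\Delta_K)$, where $f_0$ is now the prime-to-$3$ part of $f$. Since $f_0$ is even, this forces $h(\Delta_K)=1$ and $f_0=2$, so $\Delta_K=-8$. The path at $2$ has depths $1,0,0,1$, and two possibilities are left.
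\begin{enumerate}
\item[(1)] $f=2$, and the path at $3$ runs along the line. There are $h(-32)\cdot2\cdot2=8$ such geometric points, each of degree $4$.
\item[(2)] $f=6$, and the path at $3$ has depths $1,0,1$. There are $h(-288)\cdot2\cdot1=8$ such geometric points, each of degree at least $4$.
\end{enumerate}

By \eqref{eq:fix}, $\deg R_8=\deg R_{72}=4$. So these two divisors consist of points from (1) and (2), respectively. The same is true of $s(R_8)$ and $s(R_{72})$, because $s$ is defined over $\Q$ and does not change the path at $3$. For $m=8,72$, the divisors $R_m$ and $s(R_m)$ are disjoint, being the fixed loci of the distinct involutions $w_m$ and $sw_ms$. Therefore $x$ is one of these four divisors.

In each case $x$ is the ramification divisor of a double cover $\pi\colon X_0(72)\to Y$ with $g(Y)=2$. Since $\deg x=g-1$, Riemann--Roch gives $h^0(x)=h^0(K_X-x)=h^0(\pi^*K_Y)\geq2$. So $x$ is not isolated.
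\end{proof}

\section{Points without CM}\label{sec:nonCM}

For Theorem~\ref{thm:main}, it remains to find a non-cuspidal isolated point for each of the $13$ levels in Propositions~\ref{prop:primes} and~\ref{prop:4872}. By those propositions, the points we find have no CM. For $N=37$ there is a sporadic point by Theorem~\ref{thm:DN}. The other levels are treated in Propositions~\ref{prop:rank0}, \ref{prop:72} and~\ref{prop:rank1}.

\subsection{Rank $0$}

\begin{lemma}\label{lem:count}
Suppose that $J_0(N)(\Q)$ is finite and that the effective cuspidal divisors of degree $g$ represent fewer than $\#J_0(N)(\Q)$ classes. Then $X_0(N)$ has a non-cuspidal isolated point.
\end{lemma}
\begin{proof}
Choose a rational class $c$ of degree $g$ that contains no effective cuspidal divisor. By Riemann--Roch, $h^0(c)>0$. Let $k\geq0$ be maximal with $h^0(c-k\infty)>0$. Then $h^0(c-k\infty)=1$, so the effective divisor $D$ in this class is isolated. It is not cuspidal, because $D+k\infty$ lies in $c$.
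\end{proof}

\begin{proposition}\label{prop:rank0}
For $N\in\{23,29,31,41,47,48,71\}$, the curve $X_0(N)$ has a non-cuspidal isolated point.
\end{proposition}
\begin{proof}
For $N=23,29,31,41,47,71$ there are $g+1=3,3,3,4,5,7$ effective cuspidal divisors of degree $g$. By (F6), $\#J_0(N)(\Q)$ is at least $11,7,5,10,23,35$, respectively. So Lemma~\ref{lem:count} applies.

For $N=48$ we use the model in (F2) and the identity
$$(t^4+2t^3+1)^2-(t^8+14t^4+1)=4t^3(t-1)(t^3+2t^2+2t-1).$$
The cubic factor is irreducible. If $\alpha$ is a root of it, then $(\alpha,\alpha^4+2\alpha^3+1)$ defines a closed point $x$ of degree $3$. Its three geometric points have distinct first coordinates and nonzero second coordinates, so the hyperelliptic involution moves $x$. By Lemma~\ref{lem:double}(c), $x$ is isolated. It is not a cusp, as the cusps of $X_0(48)$ have degree at most $2$.
\end{proof}

\begin{proposition}\label{prop:72}
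The curve $X_0(72)$ has a non-cuspidal isolated point.
\end{proposition}
\begin{proof}
The cusps form $8$ rational and $4$ quadratic closed points. So the number of effective cuspidal divisors of degree $g=5$ is
$$\binom{12}{5}+4\binom{10}{3}+10\cdot8=1352.$$
This exceeds the number $1152$ in (F5), so we have to exhibit linear equivalences among them.

Let $\pi_1,\pi_2\colon X_0(72)\to X_0(36)$ be the quotients by $s$ and $s'$. Each of these involutions has $8$ fixed points. They are cusps, because $X_0(36)$ has no elliptic points. Hence each of the $16$ geometric cusps is fixed by exactly one of $s,s'$, and the cusps form $8$ orbits $\{P,P'\}$ under $\langle s,s'\rangle$. For each orbit, the following holds: every pullback under one of the $\pi_i$ has \textit{even} multiplicities at $P$ and $P'$, and every pullback under the other has \textit{equal} multiplicities at $P$ and $P'$.

The curve $X_0(36)$ has $6$ rational and $3$ quadratic cusps, hence $24$ effective cuspidal divisors $D'$ of degree $2$. It is an elliptic curve with $6$ rational points, so these divisors lie in at most $6$ classes. Let $\mathcal D_i$ be the set of divisors $\pi_i^*D'+c$, with $D'$ as above and $c$ a rational cusp of $X_0(72)$. A difference of two distinct cusps is never a pullback, so $\#\mathcal D_i=24\cdot8=192$. The elements of $\mathcal D_i$ lie in at most $6\cdot8=48$ classes.

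Suppose that $D=\pi_1^*D_1+c_1=\pi_2^*D_2+c_2$. There is exactly one orbit on which $D$ has odd degree, and it contains both $c_1$ and $c_2$. On every other orbit, the two multiplicities of $D$ are equal and even. So $D$ has degree $1$ or $5$ on the distinguished orbit. In either case $D=c+2P+2P'$ for some orbit $\{P,P'\}$ and some $c\in\{c_1,c_2\}$. Thus $\#(\mathcal D_1\cap\mathcal D_2)\leq64$, and $\#(\mathcal D_1\cup\mathcal D_2)\geq320$.

The effective cuspidal divisors of degree $5$ therefore represent at most
$$1352-320+96=1128<1152$$
classes, and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{Rank $1$}
Here every divisor of degree $g$ is parametrized, so we work in degree $g-1$. We take the residual of a cuspidal divisor in the canonical system. The same operation appears, under the name \textit{collinearity}, in the explanation of exceptional rational points in \cite{DHNS,AHS}.

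\begin{proposition}\label{prop:rank1}
For $p\in\{53,61,89,101\}$, the curve $X_0(p)$ has a non-cuspidal isolated point.
\end{proposition}
\begin{proof}
By (F6), there is a regular differential $\omega$ vanishing to order at least $g-1$ at $\infty$, it is unique up to a scalar, and its order there is exactly $g-1$. Write $\operatorname{div}\omega=(g-1)\infty+D$. Then $D$ is effective of degree $g-1$, it does not contain $\infty$, and $h^0(D)=1$.

We claim that $D\neq(g-1)\cdot0$, where $0$ is the other cusp. Otherwise $\pi^*L\sim K_X\sim(g-1)\pi^*O$, so $\lambda=0$, contrary to Lemma~\ref{lem:lambda}.

It follows that $D$ contains a non-cuspidal point. It also follows that $w_p^*\omega\neq-\omega$, since an eigenvector of $w_p$ vanishes to the same order at both cusps. By Lemma~\ref{lem:tangent}, $D$ is isolated.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Non-CM sporadic points}\label{sec:311}
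A point whose degree is small compared with the index has only sporadic lifts. This idea is from \cite{BELOV}, and it is applied to CM points of $X_0(N)$ in \cite{CGPS,Lee}. The usual threshold, which comes from Abramovich's bound, is too small for the point used below. We replace it by Ogg's count of supersingular points.

\begin{proof}[Proof of Theorem~\ref{thm:311}]
Put $\psi(N)=N\prod_{p\mid N}(1+1/p)$, and choose $\ell\in\{2,3,5\}$ with $\ell\nmid N$. By \cite[Section 3]{Ogg74},
$$\#X_0(N)(\F_{\ell^2})>\frac{\ell-1}{12}\,\psi(N).$$
The gonality does not increase under good reduction, and $\#\PP^1(\F_{\ell^2})=\ell^2+1$. Hence
$$\gon_\Q X_0(N)>\frac{\ell-1}{12(\ell^2+1)}\,\psi(N)\geq\frac{\psi(N)}{78}.$$
By \cite[Proposition 2]{Frey}, a curve with a rational point and infinitely many points of degree at most $d$ has $\Q$-gonality at most $2d$. So every point of $X_0(N)$ of degree at most $\psi(N)/156$ is sporadic.

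Galbraith \cite{Galbraith} found a rational point on $X_0^+(311)$ that is neither a cusp nor a CM point; see also \cite{AHS}. Let $(E,C)\in X_0(311)(\Qbar)$ lie above it, so that $(E,C)$ has degree at most $2$. The natural map $X_0(N)\to X_0(311)$ has degree $\psi(N)/312$. Every point $P$ above $(E,C)$ thus has degree at most $\psi(N)/156$, and is sporadic.

Finally, let $N=311M$ with $\gcd(M,622)=1$. Then $w_M(P)$ is also sporadic, and its elliptic curve is the quotient of $E$ by a cyclic group of order $M$. Since $E$ has no CM, different values of $M$ give different $j$-invariants.
\end{proof}

\end{document}
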